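\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals, url}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title{Common zeros of power sums in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conca, Singh, and Soundararajan that determines the common zeros of the power sums $p_1,p_b,p_c$ in three variables. The proof is self-contained, treats all parities of $b$ and $c$ at once, and uses neither linear forms in logarithms nor machine computation.
\end{abstract}
\maketitle

\section{Introduction}

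Let $K$ be a field of characteristic zero, and write $p_m\colonequals x^m+y^m+z^m$ in $K[x,y,z]$. Conca, Krattenthaler, and Watanabe proposed the following \cite[Conjecture~2.10]{CKW}:

\begin{conjecture}
\label{conjecture:ckw}
For integers $0<a<b<c$ with no common factor, $p_a,p_b,p_c$ is a regular sequence exactly when $6\mid abc$.
\end{conjecture}

A refinement describing the common zeros of $p_a,p_b,p_c$ appears in \cite[Conjecture~12]{MSW}. Both remain open in general; see \cite{Abedelfatah} for recent progress. For $a=1$ they were proved by Conca, Singh, and Soundararajan \cite[Theorem~4.1]{CSS}, and it is their theorem that we reprove here. Set $P_m(t)\colonequals 1+t^m+(-1-t)^m$ and $\omega\colonequals e^{2\pi i/3}$.

\begin{theorem}
\label{theorem:main}
Let $1<b<c$ be integers. Every common complex zero of $P_b$ and $P_c$ belongs to $\{0,-1,\omega,\omega^2\}$. The points $0,-1$ are common zeros precisely when $2\nmid bc$, and the points $\omega,\omega^2$ precisely when $3\nmid bc$. In particular, $P_b$ and $P_c$ have no common zero if $6\mid bc$.
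\end{theorem}

When $bc$ is odd, this is a theorem of Beukers \cite{Beukers}, which \cite{CSS} quotes. When $bc$ is even, the proof in \cite{CSS} disposes of $b\ge 43$ using the bounds of Laurent, Mignotte, and Nesterenko \cite{LMN} for linear forms in logarithms. Smaller $b$ are handled through irreducibility checks and numerical root finding, with further diophantine computations for $b=8,10,11,13$. The case $b=6$ is quoted from \cite[Theorem~2.11]{CKW}; Bostan \cite{Bostan} has a short proof of the nonvanishing result behind that case.

The proof below relies on none of these results. Given a common zero other than the four listed, a comparison of angles gives $c>29b$, while one polynomial identity and the product formula give $c<29b$. The only individual cases are $b=6,8,9,10$, each of which takes one line of a table.

The tools have a history. The location of the zeros in Lemma~\ref{lemma:zeros} goes back to Mirimanoff; see \cite{KH} for an account, and compare \cite[Lemma~4.3]{CSS}. Lemma~\ref{lemma:height} follows Zagier's method \cite{Zagier, BZ}. Lemma~\ref{lemma:gap} is a variant of the gap principle \cite[Lemma~4.5]{CSS}. The identity in Lemma~\ref{lemma:identity} is the classical Pad\'e identity of the Thue--Siegel method, and we use it to bound a height as Beukers and Schlickewei do in \cite{BS}. As we recall it, Beukers's treatment of odd exponents also combines a height bound of this kind with Zagier's theorem and a gap principle; we have not compared the details, and claim no novelty for that plan.

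Two observations make the argument short and uniform. First, the gap principle gains a factor $\gcd(b,c)$, and this pays for any denominator that the common zero may have; so parity plays no role. Second, the determinant that has to be nonzero is seen to be so directly, by Lemma~\ref{lemma:nonvanishing}. A single Pad\'e approximant therefore suffices, and the resulting bound is sharp enough to reach $b=6$.

\section{Zeros and heights}

By a \emph{triple} we mean a point $(x,y,z)\in\CC^3$ with $x+y+z=0$. Set $e_2\colonequals xy+yz+zx$ and $e_3\colonequals xyz$. Call the triple \emph{nontrivial} if $e_2e_3\neq0$, and in that case set
\[
s\colonequals e_2^3/e_3^2.
\]
The number $s$ determines a nontrivial triple up to scaling and order. Indeed, if a second triple has the same $s$, then its invariants are $e_2'=\tau^2e_2$ and $e_3'=\tau^3e_3$, where $\tau\colonequals e_2e_3'/(e_2'e_3)$.

For $\pi/2\le\theta\le 2\pi/3$, consider the triple
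\[
(e^{i\theta},\ e^{-i\theta},\ w),\qquad\text{where } w\colonequals-2\cos\theta\in[0,1].
\]
We call it \emph{standard} if $0<w<1$. A standard triple has
\begin{equation}
\label{equation:standard}
e_2=1-w^2,\qquad e_3=w,\qquad s=(1-w^2)^3/w^2,
\end{equation}
and $s$ decreases from $\infty$ to $0$ as $w$ increases from $0$ to $1$. Thus each positive real number is the value of $s$ at exactly one standard triple.

\begin{lemma}
\label{lemma:zeros}
For each $m\ge2$ there is a polynomial $q_m\in\ZZ[T]$, with leading coefficient dividing $m$, such that a nontrivial triple satisfies $p_m=0$ if and only if $q_m(s)=0$. All roots of $q_m$ are positive real numbers. Hence a nontrivial triple with $p_m=0$ is standard up to scaling and order.
\end{lemma}

\begin{proof}
On triples one has $p_0=3$, $p_1=0$, $p_2=-2e_2$, and
\begin{equation}
\label{equation:newton}
p_m\ =\ -e_2p_{m-2}+e_3p_{m-3}\qquad\text{for } m\ge3.
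\end{equation}
So $p_m$ is an integer combination of the monomials $e_2^je_3^k$ with $2j+3k=m$; say there are $N$ such monomials. By induction, the one with largest $j$ has coefficient $\pm2$ if $m$ is even, and $\pm m$ if $m$ is odd. Dividing $p_m$ by the monomial with smallest $j$ gives a polynomial $q_m(s)$ of degree $N-1$, whose leading coefficient divides $m$.

The map $(j,k)\mapsto j+2k$ is a bijection from these $N$ pairs to the integers $t$ with $m/2\le t\le 2m/3$; its inverse is $t\mapsto(2m-3t,\ 2t-m)$. At $\theta=t\pi/m$, the function
\[
p_m(e^{i\theta},e^{-i\theta},w)\ =\ 2\cos(m\theta)+w^m
\]
has the sign of $(-1)^t$. It therefore vanishes at $N-1$ distinct points of $(\pi/2,2\pi/3)$. These yield $N-1$ distinct positive roots of $q_m$, and there is no room for others.
\end{proof}

Suppose that the entries of a nontrivial triple lie in a number field $F$. For each place $v$ of $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value on $\QQ$, and set $d_v\colonequals[F_v:\QQ_v]/[F:\QQ]$. The \emph{height} of the triple is
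\[
H\colonequals\prod_v M_v^{d_v},\qquad\text{where } M_v\colonequals\max\{|x|_v,|y|_v,|z|_v\}.
\]
Let $\lambda\in F$ be nonzero, let $D$ be an integer, and let $L>0$. Since $\prod_v|\lambda|_v^{d_v}=1$ by the product formula, and $\sum_{v\mid\infty}d_v=1$, one has the implication
\begin{equation}
\label{equation:product}
\left.
\begin{aligned}
|\lambda|_v&\le M_v^D &&\text{for all finite } v\\
|\lambda|_v&\le LM_v^D &&\text{for all infinite } v
\end{aligned}
\right\}
\quad\Longrightarrow\quad LH^D\ge1.
\end{equation}

\begin{lemma}
\label{lemma:height}
Suppose a standard triple of algebraic numbers satisfies $p_m=0$ for some $m\ge2$. Then $H^{10}\ge27/4$. If $s$ is rational with denominator $\ell$, then also $H^6\ge\ell/w^2$.
\end{lemma}

\begin{proof}
An infinite place $v$ comes from an embedding of $F$ in $\CC$. By Lemma~\ref{lemma:zeros}, the image of our triple is standard up to scaling and order, say with parameter $w_v$. Thus
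\[
|e_2|_v=(1-w_v^2)M_v^2\qquad\text{and}\qquad |e_3|_v=w_vM_v^3.
\]
As $w_v^2(1-w_v^2)^2\le4/27$, we may apply \eqref{equation:product} with $\lambda=(e_2e_3)^2$, $D=10$, and $L=4/27$.

If $s=k/\ell$ in lowest terms, then $w_v=w$ for each infinite $v$. The number $\lambda\colonequals e_3^2/\ell=e_2^3/k$ is an integer combination of $e_3^2$ and $e_2^3$, since $\gcd(k,\ell)=1$. So \eqref{equation:product} applies with $D=6$ and $L=w^2/\ell$.
\end{proof}

\section{A polynomial identity}

Fix an integer $n\ge1$, and let $\Phi(U,V)$ be the coefficient of $T^n$ in the power series
\[
\big((1-UT)(1+VT)\big)^{-n-1}.
\]
Then $\Phi$ is a form of degree $n$ with integer coefficients. The absolute values of these coefficients add up to the coefficient of $T^n$ in $(1-T)^{-2n-2}$, namely $\beta_n\colonequals\binom{3n+1}{n}$. Since $\beta_0=1$ and
\[
\frac{\beta_{n+1}}{\beta_n}\ =\ \frac{27}{4}\cdot\frac{(n+\frac23)(n+\frac43)}{(n+1)(n+\frac32)}
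\ \le\ \frac{27}{4}\cdot\frac{n+1}{n+\frac32}\ \le\ \frac{27}{4}\sqrt{\frac{n+1}{n+2}}
\]
for $n\ge0$, one has
\begin{equation}
\label{equation:beta}
\beta_n\ \le\ \frac{(27/4)^n}{\sqrt{n+1}}.
\end{equation}
Given nonzero complex numbers $X,Y,Z$ with $X+Y+Z=0$, set
\begin{equation}
\label{equation:ABC}
A\colonequals\Phi(Y,Z),\qquad B\colonequals\Phi(Z,X),\qquad C\colonequals\Phi(X,Y).
\end{equation}

\begin{lemma}
\label{lemma:identity}
One has $AX^{2n+1}+BY^{2n+1}+CZ^{2n+1}=0$.
\end{lemma}

\begin{proof}
Choose $\xi,\eta,\zeta$ with $\eta-\zeta=X$, $\zeta-\xi=Y$, and $\xi-\eta=Z$, and consider the cubic $f(t)\colonequals(t-\xi)(t-\eta)(t-\zeta)$. The substitution $t=\xi-YZT$ gives
\[
f\ =\ (YZ)^2\,T(1-YT)(1+ZT),
\]
so the residue of $f^{-n-1}\,dt$ at $\xi$ is $-A/(YZ)^{2n+1}$. By cyclic symmetry, the residues at $\eta$ and $\zeta$ are $-B/(ZX)^{2n+1}$ and $-C/(XY)^{2n+1}$. There is no pole at infinity, so the three residues add up to zero.
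\end{proof}

\begin{lemma}
\label{lemma:nonvanishing}
If $|X|=1$, $Y=\bar{X}$, and $0<Z\le1/3$, then $|A|<|C|$.
\end{lemma}

\begin{proof}
The coefficients of $\big((1-YT)(1+ZT)\big)^{-1}$ are bounded in absolute value by those of $(1-\frac43T)^{-1}$. Taking $(n+1)$-st powers gives
\[
|A|\ \le\ (4/3)^n\binom{2n}{n}.
\]

Next, $XY=1$ and $X-Y=\pm i\delta$, where $\delta\colonequals\sqrt{4-Z^2}>1.9$. Replacing $T$ by $\mp iT$ turns $(1-XT)(1+YT)$ into $1-\delta T+T^2$. Hence $|C|=\binom{2n}{n}|h_n|$, where the $h_m$ are defined by
\[
G(T)\colonequals(1-\delta T+T^2)^{-n-1}\ =\ \sum_{m\ge0}\binom{n+m}{m}h_mT^m.
\]
One has $h_0=1$ and $h_1=\delta$. Comparing coefficients in $(1-\delta T+T^2)G'=(n+1)(\delta-2T)G$ yields, for $m\ge2$, the Gegenbauer recurrence
\[
h_m\ =\ \delta h_{m-1}-\kappa_mh_{m-2},\qquad\text{where }
\kappa_m\colonequals\frac{(m-1)(m+2n)}{(m+n-1)(m+n)}.
\]
For $2\le m\le n$ one has $0<\kappa_m\le m(m+2n)/(m+n)^2\le3/4$. If $h_{m-1}>\frac43h_{m-2}>0$, it follows that
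\[
h_m\ >\ \Big(\delta-\frac{9}{16}\Big)h_{m-1}\ >\ \frac43h_{m-1}.
\]
By induction $h_n>(4/3)^n$, and so $|C|>|A|$.
\end{proof}

\section{Common zeros: proof of the theorem}

Throughout this section, $1<b<c$ are integers and $g\colonequals\gcd(b,c)$. We begin by selecting a convenient common zero:

\begin{lemma}
\label{lemma:choice}
If some nontrivial triple satisfies $p_b=p_c=0$, then so does a standard triple of algebraic numbers with
\[
g\,w^{-b}\ \ge\ 10b\qquad\text{and}\qquad H^b\ \ge\ 15/2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:zeros}, the polynomials $q_b$ and $q_c$ have a common nonconstant irreducible factor in $\ZZ[T]$, with leading coefficient $\ell>0$, say. Then $\ell$ divides both $b$ and $c$, so $\ell\le g$. The roots of this factor are positive, and their product is at least $1/\ell$, so the largest root $s$ satisfies $s\ge1/\ell\ge1/g$. Take the standard triple with this value of $s$. It satisfies $p_b=p_c=0$, and its entries are algebraic by \eqref{equation:standard}.

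Suppose $b\ge11$. Lemma~\ref{lemma:height} gives $H^b\ge(27/4)^{11/10}>15/2$. Set $k\colonequals b/2-1$. Since $k\ge4$, one has $(1+3/k)^k\ge(7/4)^4>9$. The maximum of $t^k(1-t)^3$ on $[0,1]$ occurs at $t=k/(k+3)$, so
\[
\frac{w^b}{g}\ \le\ sw^b\ =\ w^{2k}(1-w^2)^3\ \le\ \frac{27}{(k+3)^3(1+3/k)^k}\ <\ \frac{24}{(b+4)^3}\ <\ \frac{1}{10b}.
\]

Now suppose $b\le10$. For $b=2,3,4,5,7$, the polynomial $q_b$ is a nonzero constant, so these values do not arise. For the other four values, \eqref{equation:newton} gives $p_b$ as listed below, and $s$ is rational with denominator $\ell$. In each row one checks that $(\rho-1)^3/\rho^2<s$, which by \eqref{equation:standard} says that $w^{-2}>\rho$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
b & p_b & s & \rho & \ell\rho^{b/2} & (\ell\rho)^{b/6}\\ \hline
6 & 3e_3^2-2e_2^3 & 3/2 & 15/4 & >105 & 15/2\\
8 & 2e_2(e_2^3-4e_3^2) & 4 & 6 & 1296 & >10\\
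9 & 3e_3(e_3^2-3e_2^3) & 1/3 & 15/7 & >92 & >16\\
10 & e_2^2(15e_3^2-2e_2^3) & 15/2 & 6 & 15552 & >62
\end{array}
\]
The fifth column is a lower bound for $g\,w^{-b}$, and by Lemma~\ref{lemma:height} the sixth is a lower bound for $H^b$.
\end{proof}

The next lemma shows that $b$ and $c$ must be far apart:

\begin{lemma}
\label{lemma:gap}
If a standard triple satisfies $p_b=p_c=0$, then $b+c>3g\,w^{-b}$.
\end{lemma}

\begin{proof}
For $m=b,c$ one has $2\cos(m\theta)=-w^m$, so
\[
m\theta\ =\ k_m\frac{\pi}{2}+\varepsilon_m,\qquad\text{where } k_m\in\ZZ\ \text{ and }\ |\varepsilon_m|=\arcsin(w^m/2).
\]
By convexity of $\arcsin$ on $[0,1/2]$, one has $|\varepsilon_c|<|\varepsilon_b|\le\pi w^b/6$. Eliminating $\theta$ gives
\[
c\,\varepsilon_b-b\,\varepsilon_c\ =\ (bk_c-ck_b)\frac{\pi}{2}.
\]
The left side is nonzero since $c|\varepsilon_b|>b|\varepsilon_c|$, and the right side is an integer multiple of $g\pi/2$. Hence $g\pi/2<(b+c)\pi w^b/6$.
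\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The assertions about the four listed points follow from
\[
P_m(0)=P_m(-1)=1+(-1)^m\qquad\text{and}\qquad P_m(\omega)=P_m(\omega^2)=1+\omega^m+\omega^{2m}.
\]
Suppose that $t$ is any other common zero. The triple $(1,t,-1-t)$ has $e_2=-(1+t+t^2)$ and $e_3=-t(1+t)$, so it is nontrivial, and it satisfies $p_b=p_c=0$. Let $(x,y,z)=(e^{i\theta},e^{-i\theta},w)$ be the triple provided by Lemma~\ref{lemma:choice}, and let $F\colonequals\QQ(x,y,z)$. Lemma~\ref{lemma:gap} gives $c>29b$, so we may write
\[
c\ =\ (2n+1)b+r,\qquad\text{where } n\ge14\ \text{ and }\ 0\le r<2b.
\]

Set $(X,Y,Z)\colonequals(x^b,y^b,z^b)$. Then $X+Y+Z=0$, and we define $A,B,C$ by \eqref{equation:ABC}. With respect to the standard bilinear form on $F^3$, the vector $(X^{2n+1},Y^{2n+1},Z^{2n+1})$ is orthogonal to $(A,B,C)$ by Lemma~\ref{lemma:identity}, and to $(x^r,y^r,z^r)$ because $p_c=0$. The cross product of the last two vectors is therefore a multiple of the first: for some $\lambda\in F$,
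\begin{equation}
\label{equation:cross}
\big(Bz^r-Cy^r,\ \ Cx^r-Az^r,\ \ Ay^r-Bx^r\big)\ =\ \lambda\,\big(X^{2n+1},\ Y^{2n+1},\ Z^{2n+1}\big).
\end{equation}
Since $Z=w^b\le g/(10b)\le1/10$, Lemma~\ref{lemma:nonvanishing} applies, and shows that
\[
|Cx^r|\ =\ |C|\ >\ |A|\ \ge\ |Az^r|.
\]
Thus $\lambda\neq0$.

Let $v$ be a place of $F$. Some coordinate on the right of \eqref{equation:cross} has absolute value $|\lambda|_vM_v^{(2n+1)b}$. Each coordinate on the left has absolute value at most $M_v^{nb+r}$ if $v$ is finite, and at most $2\beta_nM_v^{nb+r}$ if $v$ is infinite. So \eqref{equation:product} applies with $D=r-(n+1)b$ and $L=2\beta_n$. Using $H^b\ge15/2$ and $r<2b$, followed by \eqref{equation:beta} and $n\ge14$, we obtain
\[
(15/2)^{n-1}\ \le\ H^{(n+1)b-r}\ \le\ 2\beta_n\ \le\ \frac{2}{\sqrt{15}}\,(27/4)^n.
\]
This says that $(10/9)^n\le\sqrt{15}$. But $(10/9)^7>2$, so $(10/9)^n>4$, a contradiction.
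\end{proof}

\begin{thebibliography}{MSW}

\bibitem[Ab]{Abedelfatah}
A.~Abedelfatah, \emph{Two infinite families of regular sequences of power sums in three variables}, \url{arXiv:2609.07932}.

\bibitem[Be]{Beukers}
F.~Beukers, \emph{On a sequence of polynomials}, J. Pure Appl. Algebra \textbf{117/118} (1997), 97--103.

\bibitem[BS]{BS}
F.~Beukers and H.~P.~Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. \textbf{78} (1996), 189--199.

\bibitem[BZ]{BZ}
F.~Beukers and D.~Zagier, \emph{Lower bounds of heights of points on hypersurfaces}, Acta Arith. \textbf{79} (1997), 103--111.

\bibitem[Bo]{Bostan}
A.~Bostan, \emph{A short proof of a non-vanishing result by Conca, Krattenthaler and Watanabe}, Rend. Semin. Mat. Univ. Padova \textbf{150} (2023), 177--179.

\bibitem[CKW]{CKW}
A.~Conca, C.~Krattenthaler, and J.~Watanabe, \emph{Regular sequences of symmetric polynomials}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009), 179--199.

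\bibitem[CSS]{CSS}
A.~Conca, A.~K.~Singh, and K.~Soundararajan, \emph{Ideals generated by power sums}, \url{arXiv:2409.18906}.

\bibitem[KH]{KH}
H.~Karapetyan and R.~Hambardzumyan, \emph{Irreducibility and locus of complex roots of polynomials related to Fermat's Last Theorem}, \url{arXiv:2510.00020}.

\bibitem[LMN]{LMN}
M.~Laurent, M.~Mignotte, and Y.~Nesterenko, \emph{Formes lin\'eaires en deux logarithmes et d\'eterminants d'interpolation}, J. Number Theory \textbf{55} (1995), 285--321.

\bibitem[MSW]{MSW}
H.~Mel\'anov\'a, B.~Sturmfels, and R.~Winter, \emph{Recovery from power sums}, \url{arXiv:2106.13981}.

\bibitem[Za]{Zagier}
D.~Zagier, \emph{Algebraic numbers close to both $0$ and $1$}, Math. Comp. \textbf{61} (1993), 485--491.

\end{thebibliography}

\end{document}
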